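\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,enumitem,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\err}{\mathrm{err}}

\title{The Minimax Regret of Collaborative Filtering without Repetition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform recommends one of $N$ items to each of $M$ users in each of $T$ rounds, and may never show an item twice to the same user. Users belong to $C$ unknown types, and users of one type have the same mean rewards. Finding the optimal regret in this model of Bresler, Chen and Shah (2014) has remained open. We determine it up to logarithmic factors for every fixed $C\ge2$ and all $M$ and $T\le N/8$, with no separation, incoherence or balance assumption. The minimax regret per user is of order
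\[
\min\Big\{T,\ \sqrt T+\sqrt{TN/M}+\sqrt N/M^{1/4}\Big\}.
\]
The first two terms are the rate known when repetition is allowed. The third is the cost of finding items that tell the types apart. When $M=N$, it forces linear regret for all horizons up to $N^{1/4}$. Our strategy has regret polynomial in $C$, but it does not run in polynomial time.
\end{abstract}

\section{Introduction}
\subsection{Motivations}

A bandit algorithm normally learns the value of an action by trying it many times. A recommender often has one try per user, and has to borrow the remaining evidence from users with the same taste. It must also discover who these users are. Two settings illustrate the constraint.
\begin{itemize}[leftmargin=*]
\item \textbf{Films, books and news.} Once an item has been consumed, offering it again is pointless. The platform needs a long list of good items for each user, drawn from a much longer catalogue.
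\item \textbf{One-time offers.} A retailer may send each coupon to a customer only once. A coupon that pleases one segment and annoys another can look perfectly ordinary on average.
\end{itemize}
The following model goes back to \cite{BCS}. We use the formulation and the regret of \cite{Blocked}, with one recommendation allowed per pair of user and item.

\medskip\noindent
\textbf{The No-Repetition Collaborative Filtering (NR-CF) problem:} There are $M$ users, $N$ items and $T\le N$ rounds. An unknown $M\times N$ matrix $P$ of mean rewards has at most $C$ distinct rows. In round $s$, the agent gives each user $i$ an item $\phi_i(s)$ that this user has not received before, and observes a reward with mean $P_{i,\phi_i(s)}$. The agent wants the total reward to be as large as possible.

\subsection{Related work}

Bresler, Chen and Shah \cite{BCS} count the likeable items recommended, under separation assumptions on the types. Later work treats noiseless feedback \cite{BK} and models with clustered items \cite{Ariu}.

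The closest work is that of Pal, Suggala, Shanmugam and Jain \cite{Blocked}, who describe the design of regret-optimal algorithms for this model as open since \cite{BCS}. They obtain per-user regret $\widetilde O(\sqrt{T(1+N/M)})$ if each item may be shown $\Theta(\log T)$ times to each user. They also assume balanced types, incoherence, a bounded condition number and a spectral condition on submatrices. Without repetition, their bound is $\widetilde O(T^{2/3}(1+N/M)^{1/3})$ unless the items are clustered too, and their lower bound is of order $\sqrt{N/M}+T/\sqrt M$ up to logarithms. They leave both the case without repetition and a tight lower bound to future work.

With unlimited repetition, the rate $\sqrt{T(1+N/M)}$ is attained in \cite{Lattice}. For randomly arriving users, Lee et al.\ \cite{Lee} attain it for arbitrary clustered matrices; see also \cite{LZ}. Our lower bound shows that this is impossible in NR-CF.

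Our starting point is Gaucher's analysis of finite continuum-armed bandits \cite{Gaucher}, in which one agent pulls each arm at most once and observes covariates. There, missed arms and wrongly pulled arms are equal in number and are compared with the threshold that defines the best $T$ arms. Since arms are used up, an error of size $\Delta$ on a set of arms costs only $\Delta$ times the size of that set. We turn this idea into a reduction that tolerates many wrong estimates (Lemma~\ref{lem:exchange}).

Several other ingredients have precedents. Elimination in stages appears in \cite{Blocked}, and separating users by informative items appears in \cite{Lee}. Correlations between pairs of items are used to learn mixtures of users in \cite{KS}. Barycentric spanners come from \cite{AK}, and we remove them repeatedly in the manner of the peeling of coresets in \cite{AHY}. Lemma~\ref{lem:spurious} is in the spirit of the level-two inequality of \cite{Talagrand}.

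\subsection{Contribution and outline}

Throughout, we write
\[
\psi=\sqrt T+\sqrt{TN/M}+\sqrt N/M^{1/4}.
\]
Section~\ref{sec:setup} defines the regret. Section~\ref{sec:algo} gives a strategy whose regret is at most $\psi$ times a polynomial in $C$ and $\log(2MN)$. Section~\ref{sec:lower} shows that every strategy has regret $\Omega(\min\{T,\psi\})$, already with two types and binary rewards. Section~\ref{sec:discussion} describes what remains open. Complete proofs are in the Appendix.

\section{Problem set-up}\label{sec:setup}
\subsection{Preliminary discussion}

An agent who knows $P$ gives each user her best $T$ items. The regret per user is therefore
\[
R_T=\frac1M\sum_{i=1}^M\Big(\max_{|J|=T}\sum_{j\in J}P_{ij}-\sum_{s=1}^TP_{i,\phi_i(s)}\Big).
\]
Forbidding repetition creates two difficulties. First, with binary rewards, the responses to a single item reveal only its average over users. To see that an item divides the users, one must correlate it with another such item, and both may be rare. Second, there are no fresh samples. Users are grouped according to rewards that will be needed again later, so the groups depend on the noise.

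\subsection{Assumptions on the users and the rewards}

\begin{hyp}\label{hyp:types}
The matrix $P$ has at most $C$ distinct rows. Users with the same row have the same \emph{type}.
\end{hyp}
\begin{hyp}\label{hyp:noise}
Giving item $j$ to user $i$ yields a reward $Y_{ij}\in[0,1]$. These variables are independent, and $\E Y_{ij}=P_{ij}$.
\end{hyp}
The agent knows $M,N,T$ and $C$. Types may have any sizes, and may differ by arbitrarily little on arbitrarily few items. The letter $c$ denotes positive absolute constants that may change from line to line.

\section{ESR: Elimination and Search for Revealing items}\label{sec:algo}
\subsection{Algorithm}

Fix a large absolute constant $c_0$. Let $L$, $\kappa$ and $\Psi$ be the smallest powers of two such that
\[
L\ge c_0\log(2MN),\qquad \kappa\ge CL,\qquad \Psi\ge\kappa^{13}\psi .
\]
Stage $k$ has accuracy $\epsilon_k=4^{-k}$ and lasts $t_k=\Psi/\epsilon_k$ rounds. Put $s_k=t_1+\dots+t_k$, and let $K$ be the largest integer with $s_K\le T/2$. If $\Psi>T/8$, every strategy satisfies our bound, so we assume $\Psi\le T/8$. Then $1\le K\le L$ and $\kappa\le N$.

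In stage $k$, user $i$ receives items from an active set $U_{i,k}$, and the agent computes an estimate $\widetilde P^k$ of the active entries. The disagreement between this estimate and a matrix $Q$ is measured by
\[
\err_k(Q)=\frac1M\sum_{i=1}^M\min\Big\{T,\ \#\{j\in U_{i,k}:|Q_{ij}-\widetilde P^k_{ij}|>\epsilon_k\}\Big\}.
\]

\begin{algorithm}[h]
\caption{Elimination and Search for Revealing items (ESR)}
\begin{algorithmic}
\STATE \textbf{Initialisation:} $P^0=0$.
\FOR{$k=1,\dots,K$}
\STATE $-$ Let $\theta_{i,k-1}$ be the $(T-s_k)$-th largest entry in row $i$ of $P^{k-1}$. Set $U_{i,k}=\{j:P^{k-1}_{ij}\ge\theta_{i,k-1}-6\epsilon_{k-1}\}$.
\STATE $-$ Group the users by their row in $P^{k-1}$. For each group $G_0$, with common active set $U$, run \textsc{Estimate}$(G_0,U,\epsilon_k)$. These runs take $t_k$ rounds in parallel, and their outputs form $\widetilde P^k$.
\STATE $-$ Choose a matrix $P^k$ with at most $C$ distinct rows such that $\err_h(P^k)\le\kappa^5t_h$ for all $h\le k$.
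\ENDFOR
\STATE Give each user the $T-s_K$ items with the largest entries of $P^K$ among those she has not received.
\end{algorithmic}
\end{algorithm}

To \emph{query} $(i,j)$ means to read $Y_{ij}$, recommending $j$ to $i$ if this has not yet been done. Queries are issued in batches, and each batch in stage $k$ is allotted $t_k/\kappa^5$ rounds. In any spare round of the stage, user $i$ gets a new item from $U_{i,k}$. One exists because $|U_{i,k}|\ge T-s_k\ge s_k$. If a batch does not fit, or if a matrix required by Algorithm~1 or~2 does not exist, the agent \emph{gives up} and finishes arbitrarily.

\subsection{Bounding the estimation error}

The procedure \textsc{Estimate} maintains a set $\mathcal W$ of test items and partitions the users according to their responses. Within each part, it estimates an item by its average reward. If this is too crude, the procedure \textsc{Search} finds items that expose the disagreement. We write $Q_{I,J}$ for a submatrix of $Q$.

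\begin{algorithm}[h]
\caption{\textsc{Estimate}$(G_0,U,\epsilon)$}
\begin{algorithmic}
\STATE \textbf{Initialisation:} $\mathcal W=\emptyset$ and $\tau=\Psi\epsilon$. A \emph{level} is a power of two in $[\tau/(18T),1]$.
\FOR{$\kappa^2$ iterations}
\STATE $-$ Choose a matrix $\bar P$ on $G_0\times\mathcal W$ with at most $C$ distinct rows such that $\|(Y-\bar P)_{G_0,J}\|_\op^2\le LM$ for all $J\subseteq\mathcal W$ with $|J|\le M$. Partition $G_0$ by the rows of $\bar P$.
\STATE $-$ Query each entry of $G_0\times U$ independently with probability $q_0=\kappa^2T/(M\tau)$. For each part $G$ and each $i\in G$, estimate $P_{ij}$ by $(q_0|G|)^{-1}$ times the sum of the entries of $Y_{G,j}$ just queried.
\STATE $-$ For each level $\lambda$, run \textsc{Search}$(G,U,\lambda)$ on all parts $G$ in parallel. Add the outputs to $\mathcal W$ and query $G_0\times\mathcal W$.
\ENDFOR
\STATE Return the entrywise median of the $\kappa^2$ estimates.
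\end{algorithmic}
\end{algorithm}

The procedure \textsc{Search} is specified in Appendix~\ref{app:search}. It looks for items whose mean has variance about $\lambda$ across users. It begins with a random sample, or with a test of many random pairs of items. It then doubles the number of useful items at each step, because an average of $m$ useful items makes a further one $m$ times cheaper to recognise.

\begin{lem}\label{lem:estimate}
With probability at least $1-1/T$, the agent never gives up and $\err_k(P)\le\kappa^5t_k$ for all $k\le K$.
\end{lem}

\subsection{Upper bound on the regret of ESR}

Lemma~\ref{lem:estimate} allows about $\Psi/\epsilon_k$ wrong entries per user at accuracy $\epsilon_k$. In an ordinary bandit, one such entry could cost $T\epsilon_k$. Here the finiteness argument of \cite{Gaucher} applies: each item is used once, so a wrong entry should cost only about $\epsilon_k$.

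To make this precise, let $E_{i,k}$ be the set of $j\in U_{i,k}$ such that at least one of $P,P^k,\dots,P^K$ differs from $\widetilde P^k$ by more than $\epsilon_k$ at $(i,j)$. Put $e_{i,k}=\min\{T,|E_{i,k}|\}$.

\begin{lem}\label{lem:exchange}
If the agent never gives up, the regret of user $i$ is at most $cK\big(K\Psi+\sum_{k\le K}\epsilon_ke_{i,k}\big)$.
\end{lem}

\begin{thm}\label{thm:upper}
Under Assumptions \ref{hyp:types} and \ref{hyp:noise}, for all $M$, $C$ and $T\le N$, ESR satisfies
\[
\E R_T\le c\,\big(C\log(2MN)\big)^{21}\Big(\sqrt T+\sqrt{\frac{TN}M}+\frac{\sqrt N}{M^{1/4}}\Big).
\]
\end{thm}
\begin{proof}[Proof from Lemmas \ref{lem:estimate} and \ref{lem:exchange}]
On the event of Lemma~\ref{lem:estimate}, each of the matrices $P,P^k,\dots,P^K$ has $\err_k$ at most $\kappa^5t_k$. The average of $\epsilon_ke_{i,k}$ over users is thus at most $(K+1)\kappa^5\Psi$. Lemma~\ref{lem:exchange} gives $R_T\le cK^3\kappa^5\Psi\le c\kappa^{21}\psi$. The complementary event contributes at most $1$ to $\E R_T$.
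\end{proof}

\begin{remark}
The i.i.d.\ additive sub-Gaussian noise of \cite{Blocked} is also covered, with one more logarithmic factor. Clipping the rewards at a logarithmic level changes the means by at most $1/T$ and keeps equal rows equal. One then rescales to $[0,1]$.
\end{remark}

\section{A lower bound}\label{sec:lower}

The term $\sqrt T$ is the cost of learning the type of a user, and $\sqrt{TN/M}$ is the cost of learning the items. Here is the intuition for the third term. Hide about $T$ special items, with mean $(1+\Delta)/2$ for one type and $(1-\Delta)/2$ for the other, among items of mean $1/2$. A user is informative only if she receives two special items. When $T^2\le N$, this has probability about $(T^2/N)^2$, and it then yields information of order $\Delta^4$. The special items stay hidden as long as $M\Delta^4T^4/N^2$ is small, which permits a regret $T\Delta$ of order $\sqrt N/M^{1/4}$.

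\begin{thm}\label{thm:lower}
Let $C\ge2$ and $N\ge8T$. For every strategy, there is an instance satisfying Assumptions \ref{hyp:types} and \ref{hyp:noise}, with Bernoulli rewards, on which $\E R_T\ge c\min\{T,\psi\}$.
\end{thm}

Since $R_T\le T$, the two theorems give the following.

\begin{cor}
For fixed $C\ge2$ and $N\ge8T$, the minimax regret of NR-CF is $\min\{T,\psi\}$ up to a power of $\log(2MN)$. When $M=N$, it is thus of order $T$ for $T\le N^{1/4}$, of order $N^{1/4}$ for $N^{1/4}\le T\le N^{1/2}$, and of order $\sqrt T$ beyond.
\end{cor}

\section{Discussion}\label{sec:discussion}

The third term of $\psi$ is the largest exactly when $T\le\min\{\sqrt M,N/\sqrt M\}$. Forbidding repetition therefore changes the rate when users see only a small part of the catalogue. At longer horizons, the rate $\sqrt{T(1+N/M)}$ of \cite{Blocked} holds with neither repetition nor spectral assumptions.

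Our upper bound is statistical: ESR searches over partitions and subsets, and we do not know whether a polynomial-time strategy attains $\psi$. We have not optimised the exponent $21$, and the sharp dependence on $C$ remains open.

\section*{Broader impact}
These results are theoretical. The regret is an average over users, and ESR may serve very small groups poorly. An application that needs a guarantee for every user requires a different criterion.

\begin{thebibliography}{99}
\bibitem{AHY} P. Agarwal, S. Har-Peled and H. Yu. Robust shape fitting via peeling and grating coresets. \emph{Discrete Comput. Geom.}, 2008.
\bibitem{Ariu} K. Ariu, N. Ryu, S.-Y. Yun and A. Prouti\`ere. Regret in online recommendation systems. \emph{NeurIPS}, 2020.
\bibitem{AK} B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.}, 2008.
\bibitem{BCS} G. Bresler, G. Chen and D. Shah. A latent source model for online collaborative filtering. \emph{NeurIPS}, 2014.
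\bibitem{BK} G. Bresler and M. Karzand. Regret bounds and regimes of optimality for user-user and item-item collaborative filtering. \emph{IEEE Trans. Inform. Theory}, 2021.
\bibitem{Gaucher} S. Gaucher. Finite continuum-armed bandits. \emph{NeurIPS}, 2020.
\bibitem{KS} J. Kleinberg and M. Sandler. Using mixture models for collaborative filtering. \emph{STOC}, 2004.
\bibitem{LS} T. Lattimore and C. Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.
\bibitem{Lee} C.-W. Lee, Q. Liu, Y. Abbasi-Yadkori, C. Jin, T. Lattimore and C. Szepesv\'ari. Context-lumpable stochastic bandits. \emph{NeurIPS}, 2023.
\bibitem{LZ} C. Lu and Z. Zhang. Optimal online regret for context-lumpable bandits. arXiv:2610.18258, 2026.
\bibitem{Blocked} S. Pal, A. Suggala, K. Shanmugam and P. Jain. Blocked collaborative bandits: online collaborative filtering with per-item budget constraints. \emph{NeurIPS}, 2023. arXiv:2311.03376.
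\bibitem{Lattice} S. Pal, A. Suggala, K. Shanmugam and P. Jain. Optimal algorithms for latent bandits with cluster structure. \emph{AISTATS}, 2023.
\bibitem{Talagrand} M. Talagrand. How much are increasing sets positively correlated? \emph{Combinatorica}, 1996.
\bibitem{V} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\newpage
\appendix
\section*{Appendix}

Section~\ref{app:upper} proves Lemmas \ref{lem:estimate} and \ref{lem:exchange}, which completes the proof of Theorem~\ref{thm:upper}. Section~\ref{app:lower} proves Theorem~\ref{thm:lower}. The auxiliary lemmas are established in Section~\ref{app:aux}.

We call an event \emph{likely} if its conditional probability of failure, given the past, is at most a fixed polynomial in $2MN$ times $e^{-cL}$. We use only polynomially many likely events. For $c_0$ large, they therefore all hold with probability at least $1-1/T$. We also take $c_0$ large enough that $L\ge64$.

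We use Bernstein's inequality in the following form. A sum of independent centred variables, bounded by $b$ and of total variance $v$, has absolute value at most $\sqrt{2vx}+bx$ with probability at least $1-2e^{-x}$. In particular, a sum of independent indicators with mean $\mu$ is likely to lie in $[\mu/2-2L,\,2\mu+2L]$.

A \emph{spanner} of a finite family of vectors is a subfamily such that every vector of the family is a linear combination of it with coefficients in $[-1,1]$. In dimension at most $C$, a basis of the span with maximal volume, chosen from the family, is a spanner by Cramer's rule. All our spanners have at most $C$ elements.

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

Let $\Xi=Y-P$, with rows $\xi_i$. A \emph{rectangle} is a set $J\times J'$, where $J$ and $J'$ are disjoint nonempty sets of items. Its area is $|J||J'|$ and its length is $|J|+|J'|$. An $N\times N$ matrix is \emph{simple} if it is a signed sum of indicators of pairwise disjoint rectangles of total length at most $M$.

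\begin{lem}\label{lem:noise}
It is likely that
\begin{align}
\|\Xi_{[M],J}\|_\op^2&\le LM&&\text{for every $J$ with }|J|\le M,\label{eq:n1}\\
\textstyle\sum_{i\le M}|\xi_i^\top A\xi_i|&\le LM\|A\|_F&&\text{for every simple matrix }A.\label{eq:n2}
\end{align}
\end{lem}

From now on we fix a matrix $Y$ satisfying \eqref{eq:n1} and \eqref{eq:n2}. All remaining probabilities refer to the agent's own randomness. This is how we allow groups and active sets to depend on the noise.

Consider a stage with accuracy $\epsilon$ and length $t=\Psi/\epsilon$. We have $\tau t=\Psi^2$, $t\le T\le N$ and $\Psi^2\ge\kappa^{26}\max\{T,TN/M,N/\sqrt M\}$. Hence
\begin{equation}\label{eq:p1}
\tau\ge\kappa^{26},\qquad \frac{M\tau}T\ge\kappa^{26},\qquad \frac{NT}{M\tau}\le\frac t{\kappa^{26}}.
\end{equation}
There are at most $L$ levels, and each level $\lambda$ satisfies
\begin{equation}\label{eq:p2}
M\lambda\ge\kappa^{25},\qquad \max\Big\{\frac1\lambda,\ \frac N{M\tau\lambda},\ \frac N{\tau\sqrt M}\Big\}\le\frac t{\kappa^{25}}.
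\end{equation}

\subsection{The procedure \textsc{Search}}\label{app:search}

Fix a part $G$. For $I\subseteq G$, let $Y(I,j)$ be the average of $Y_{ij}$ over $i\in I$. Let $\Pi$ be the orthogonal projection of $\mathbb R^G$ onto the vectors that are constant on each type. For $j\in U$, define
\[
y_j=M^{-1/2}\big(Y_{ij}-Y(G,j)\big)_{i\in G},\qquad x_j=\Pi y_j,\qquad z_j=y_j-x_j=M^{-1/2}(\mathrm{Id}-\Pi)\Xi_{G,j}.
\]
For a set $J$ of items, $y_J$, $x_J$ and $z_J$ denote the averages over $j\in J$. The $x_j$ have norm at most $1$ and lie in a space of dimension at most $C$. Moreover $\ip{y_J}{y_{J'}}=\ip{x_J}{x_{J'}}+\ip{z_J}{z_{J'}}$. The vectors $x_j$ and $z_j$ are used only in the analysis.

\begin{definition}
A set $W\subseteq U$ is \emph{revealing} if it has a subset $J$ with $|J|\le M$ and $\sum_{j\in J}\|x_j\|^2\ge\kappa^3$. A level $\lambda$ is \emph{heavy} if at least $\tau/\lambda$ items $j\in U$ satisfy $\lambda\le\|x_j\|^2<2\lambda$. The part $G$ is \emph{homogeneous} if no level is heavy.
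\end{definition}

The procedure \textsc{Search}$(G,U,\lambda)$ uses the parameters
\[
S=\frac\tau\lambda,\qquad w=\frac{\kappa^9}\lambda,\qquad \delta=\frac\lambda{\kappa^4},\qquad \rho_m=\frac{\kappa^3m}S,\qquad q_m=\frac{\kappa^{15}}{Mm\lambda^2}.
\]
Let $m_0$ be the smallest of $1,2,4,\dots$ with $q_{m_0}\le1$. By \eqref{eq:p1} and \eqref{eq:p2}, $w$ is a power of two with $m_0\le w\le\min\{M,S\}/\kappa^{16}$. In particular, $\rho_m\le1$ for $m\le w$. The procedure builds a set $W$, and queries $G\times W$ after the start and after each doubling step.

\paragraph{Start when $m_0>1$.} Put each item of $U$ in $W$ independently with probability $\rho_{m_0}$.

\paragraph{Start when $m_0=1$.} Let $n=\lceil M\lambda^2\rceil$ and $\rho=\kappa^3/(S\sqrt n)$.
\begin{enumerate}[leftmargin=*,nosep]
\item Draw $n$ independent blocks. A block is the union of two independent samples, each containing every item of $U$ independently with probability $\rho$.
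\item Each user of $G$ joins each block independently with probability $q_1$, and is queried on all items of the blocks she joins.
\item For distinct $j,j'$ in a block, estimate the three sums over $i\in G$ in
\[
\ip{y_j}{y_{j'}}=\frac1M\Big(\sum_iY_{ij}Y_{ij'}-\frac1{|G|}\sum_iY_{ij}\sum_iY_{ij'}\Big).
\]
Each estimate is the sum over the users who joined, divided by $q_1$ and clipped to $[0,|G|]$. \emph{Flag} the pair if the resulting estimate of $\ip{y_j}{y_{j'}}$ has absolute value at least $\lambda/(2\kappa)$.
\item Select disjoint flagged pairs until $w$ are selected or no more can be added. Let $W$ be their union.
\end{enumerate}

\paragraph{Doubling steps.} For $m=m_0,2m_0,\dots,w/2$, do the following.
\begin{enumerate}[leftmargin=*,nosep]
\item Form $Z$ by taking each item of $U\setminus W$ independently with probability $\rho_m$. Query each entry of $G\times Z$ independently with probability $q_m$, and let $\chi_{ij}$ indicate these queries.
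\item For all $m$-element sets $J\subseteq W$ and $J'\subseteq Z$, compute
\[
\widehat\Gamma(J,J')=\frac1{q_mm\sqrt M}\sum_{i\in G}\sum_{j\in J'}y_J(i)\chi_{ij}Y_{ij}.
\]
\item Find $D\subseteq Z$ with $|D|\le w$, and vectors $u_J,v_{J'}\in\mathbb R^C$, such that $|\widehat\Gamma(J,J')-\ip{u_J}{v_{J'}}|\le2\delta$ for all $m$-element sets $J\subseteq W$ and $J'\subseteq Z\setminus D$. If this is impossible, go to the next $m$.
\item Put $Z'=Z\setminus D$. Repeat $2w/m$ times, or until $|Z'|<m$: choose a spanner of $\{v_{J'}:J'\subseteq Z',\,|J'|=m\}$, and remove from $Z'$ the items of the sets that index it.
\item Add $Z\setminus Z'$ to $W$.
\end{enumerate}
The output is the final set $W$.

\begin{lem}\label{lem:search}
A call to \textsc{Search} uses at most $2L$ batches. It is likely that each batch has at most $t/\kappa^6$ queries per user and that the output has at most $t/\kappa^6$ items. If $\lambda$ is heavy, the output is likely to be revealing.
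\end{lem}

\subsection{Bound on the estimation error and proof of Lemma \ref{lem:estimate}}

\begin{lem}\label{lem:progress}
In one run of \textsc{Estimate}, fewer than $\kappa^2/2$ iterations contain a call to \textsc{Search} with a revealing output.
\end{lem}

\begin{lem}\label{lem:homog}
Let $G$ be a homogeneous part in some iteration, and let $\widehat\mu_j$ be its estimate for item $j$. It is likely that
\[
\sum_{i\in G}\min\big\{T,\ \#\{j\in U:|\widehat\mu_j-P_{ij}|>\epsilon\}\big\}\le20\kappa Mt.
\]
\end{lem}

Suppose that all likely events hold, and consider a stage that has been reached. The restriction of $P$ is a valid choice of $\bar P$, by \eqref{eq:n1}. There are at most $\kappa^2(2L^2+2)\le\kappa^5$ batches, so their allotted rounds fit in the stage. Each batch also fits in its allotted rounds:
\begin{itemize}[nosep]
\item for the batches of \textsc{Search}, this is Lemma~\ref{lem:search};
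\item an iteration adds at most $CLt/\kappa^6\le t/\kappa^5$ items to $\mathcal W$;
\item the estimates need at most $2Nq_0+2L\le t/\kappa^5$ queries per user, by \eqref{eq:p1} and $t\ge\kappa^{25}$.
\end{itemize}
By Lemmas \ref{lem:search} and \ref{lem:progress}, in each run of \textsc{Estimate} more than half of the iterations have only homogeneous parts. An entry that is estimated within $\epsilon$ in all these iterations is also estimated within $\epsilon$ by the median. There are at most $C$ runs, each with $\kappa^2$ iterations and at most $C$ parts per iteration. Lemma~\ref{lem:homog} gives $\err_k(P)\le20C^2\kappa^3t_k\le\kappa^5t_k$. By induction on $k$, the matrix $P$ is a valid choice for $P^k$, so the agent does not give up. \qed

\subsection{Bound on the regret of one user and proof of Lemma \ref{lem:exchange}}

Fix a user and drop the index $i$. Let $p$ and $p^k$ be her rows in $P$ and $P^k$, and put $\mathcal V_k=\{p,p^k,\dots,p^K\}$. Call the items of $U_k\setminus E_k$ \emph{$k$-reliable}. On such an item, any two vectors of $\mathcal V_k$ differ by at most $2\epsilon_k$. A set of at most $T$ items meets $E_k$ in at most $e_k$ items. Let $\mathrm{top}(r)$ be the best $T$ items for a vector $r$, with ties always broken by index. Define
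\[
g_0=0,\qquad g_k=s_{k+1}+2g_{k-1}+2e_k,\qquad \Sigma=\sum_{k=1}^K\epsilon_kg_k .
\]
Since $\epsilon_ks_{k+1}\le6\Psi$ and $2\epsilon_k=\epsilon_{k-1}/2$, we have
\begin{equation}\label{eq:sigma}
\Sigma\le12K\Psi+4\sum_k\epsilon_ke_k.
\end{equation}

\paragraph{Step 1: few good items are eliminated.} We show by induction that $|\mathrm{top}(r)\setminus U_{k+1}|\le g_k$ for $0\le k<K$ and $r\in\mathcal V_k$. For $k=0$, the set $U_1$ contains every item. The claim for $k-1$ implies that
\begin{equation}\label{eq:rel}
\text{for $r\in\mathcal V_k$, at most $g_{k-1}+e_k\le g_k/2$ items of $\mathrm{top}(r)$ are not $k$-reliable.}
\end{equation}
For $1\le k<K$, let $F$ consist of the $k$-reliable items among the best $T-s_{k+1}$ items for $p^k$. Then, for $r\in\mathcal V_k$,
\begin{equation}\label{eq:F}
|F|\ge T-s_{k+1}-g_{k-1}-e_k\ge T-g_k,\qquad r_j\ge\theta_k-2\epsilon_k\quad\text{for }j\in F.
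\end{equation}
A $k$-reliable item outside $U_{k+1}$ has $r_j<\theta_k-4\epsilon_k$, so it ranks below all of $F$. Hence $\mathrm{top}(r)$ contains at most $T-|F|$ such items. Adding the unreliable items gives at most $g_k$, as claimed. In particular, \eqref{eq:rel} holds for all $1\le k\le K$.

\paragraph{Step 2: the cost of the stages.} Let $V_s$ be the largest total mean of a set of $T$ items containing $\phi(1),\dots,\phi(s)$, and let $p_{(a)}$ be the $a$-th largest entry of $p$. An optimal set for $V_{s-1}$ has $T-s+1$ items not yet recommended. If $\phi(s)$ is not among them, exchange it for the worst of them. This shows that the \emph{loss} of round $s$ satisfies
\[
V_{s-1}-V_s\le\big(p_{(T-s+1)}-p_{\phi(s)}\big)_+ .
\]
We claim that, for $1\le k\le\ell<K$, at most $g_k$ rounds of stage $\ell+1$ have loss above $6\epsilon_k$. This is trivial if $g_k\ge s_{\ell+1}$. Otherwise $k<\ell$, and \eqref{eq:F} with $r=p^\ell$ gives $\theta_\ell\ge\theta_h-2\epsilon_h$ for all $1\le h\le k$.

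Take $j\in U_{\ell+1}$ outside $E_1\cup\dots\cup E_k$. If $j\in U_h$ with $h\le k$, then
\[
p^h_j\ge p^\ell_j-2\epsilon_h\ge\theta_\ell-6\epsilon_\ell-2\epsilon_h\ge\theta_h-6\epsilon_h,
\]
so $j\in U_{h+1}$. Starting from $h=1$, we find that $j$ is $k$-reliable. Therefore $p_j\ge\theta_\ell-6\epsilon_\ell-2\epsilon_k\ge\theta_\ell-4\epsilon_k$. This applies to $j=\phi(s)$ in all but $e_1+\dots+e_k\le g_k/2$ rounds of the stage.

Next, a $k$-reliable item with $p_j>\theta_\ell+2\epsilon_k$ has $p^\ell_j>\theta_\ell$. By \eqref{eq:rel}, at most $T-s_{\ell+1}+g_k/2$ items of $\mathrm{top}(p)$ have $p_j>\theta_\ell+2\epsilon_k$. Thus $p_{(T-s+1)}\le\theta_\ell+2\epsilon_k$ for all but $g_k/2$ values of $s\le s_{\ell+1}$. The claim follows.

Every loss is at most $1\le6\epsilon_0$. For $0\le\ell<K$, the total loss of stage $\ell+1$ is therefore at most
\[
\sum_{k=1}^\ell6\epsilon_{k-1}g_k+6\epsilon_\ell t_{\ell+1}\le24\Sigma+24\Psi .
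\]

\paragraph{Step 3: the cost of the last rounds.} After round $s_K$, the best completion for $p$ lies in $\mathrm{top}(p)$, and the completion chosen by the agent lies in $\mathrm{top}(p^K)$. Pair each item $j$ found only in the first with an item $j'$ found only in the second. Then $p^K_{j'}\ge p^K_j$, so $p_j-p_{j'}\le4\epsilon_k$ if both are $k$-reliable. By \eqref{eq:rel}, this holds for all but $g_k$ pairs. The agent's total mean is thus at least $V_{s_K}-16\Sigma-4\epsilon_KT$. Since $s_{K+1}>T/2$, we have $\epsilon_KT\le12\Psi$.

The regret of the user is at most $24K(\Sigma+\Psi)+16\Sigma+48\Psi$, and \eqref{eq:sigma} concludes the proof. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We use three priors on matrices $P_{ij}=(1+\Delta\sigma_iv_j)/2$, with $\sigma_i\in\{\pm1\}$ and $\Delta\le1/2$. These matrices have at most two distinct rows. We use the chain rule for the Kullback--Leibler divergence and Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ \cite[Chapters 14 and 15]{LS}.

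\paragraph{Learning the users.} Fix $v_j=1$ for $\lfloor N/2\rfloor$ items and $v_j=-1$ for the rest. Draw the $\sigma_i$ independently and uniformly, and let $\Delta=1/(4\sqrt T)$. Given the other signs, the laws of the history under $\sigma_i=1$ and $\sigma_i=-1$ have divergence at most $3T\Delta^2$. Their total variation distance is at most $1/3$. In each round, user $i$ therefore receives an item with $v_j\ne\sigma_i$ with probability at least $1/3$, at a cost of $\Delta$. Hence $\E R_T\ge\sqrt T/12$.

\medskip
In the other two priors, $v$ is the indicator of a set $V$ that contains each item independently with probability $\pi=T/N\le1/8$. Then
\begin{equation}\label{eq:V}
\E\min\{T,|V|\}=T-\tfrac12\E\big||V|-T\big|\ge T-\sqrt T/2\ge T/2 .
\end{equation}

\paragraph{Learning the items.} Let all $\sigma_i$ equal $1$, and let $\Delta=\min\{1/2,\sqrt{N/(MT)}/8\}$. Let $n_j\le M$ be the number of users who receive item $j$, and put $a_j=\E[n_j\mid v_j=0]$. Then $\sum_ja_j\le MT/(1-\pi)\le8MT/7$.

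The divergence between Bernoulli laws of means $1/2$ and $(1+\Delta)/2$ is at most $\Delta^2$. Conditioning on the other coordinates of $v$, and using the inequalities of Pinsker and Jensen, we get $\E[n_j\mid v_j=1]\le a_j+M\Delta\sqrt{a_j/2}$. By Cauchy--Schwarz,
\[
\E\sum_{j\in V}n_j\le\frac{MT}7+\pi M\Delta\sqrt{NMT}\le\Big(\frac17+\frac18\Big)MT.
\]
With \eqref{eq:V}, this gives $\E R_T\ge\frac{\Delta T}2(\frac12-\frac17-\frac18)\ge c\min\{T,\sqrt{TN/M}\}$.

\paragraph{Finding the items that separate the types.} If $T^2>N$, then $\sqrt N/M^{1/4}\le\sqrt T(N/M)^{1/4}$. The right-hand side is the geometric mean of the first two terms of $\psi$, so the theorem already follows. Assume now that $T\pi=T^2/N\le1$.

Draw the $\sigma_i$ uniformly, independently of each other and of $V$. Let $\mathbb P_V$ be the law of the history given $V$, averaged over $\sigma$. Let $\mathbb P_0$ be its law when all means are $1/2$. Write $\Phi_i$ for the set of items given to user $i$. Even for an adaptive strategy,
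\[
\frac{d\mathbb P_V}{d\mathbb P_0}=\prod_{i=1}^M\Lambda_i,\qquad
\Lambda_i=\frac12\sum_{\sigma=\pm1}\ \prod_{j\in\Phi_i\cap V}\big(1+\Delta\sigma(2Y_{ij}-1)\big).
\]
The factor $\Lambda_i$ is the likelihood ratio of the environment in which only user $i$ is perturbed. Hence $\E_0\Lambda_i=1$, and
\[
\mathrm{KL}(\mathbb P_0,\mathbb P_V)=\sum_i\E_0[\Lambda_i-1-\log\Lambda_i].
\]
Let $\nu=|\Phi_i\cap V|$. If $\nu\le1$, then $\Lambda_i=1$. In general, the inequality of arithmetic and geometric means and an expansion of the product give
\[
(1-\Delta^2)^{\nu/2}\le\Lambda_i\le\tfrac12\big((1+\Delta)^\nu+(1-\Delta)^\nu\big)\le\cosh(\nu\Delta).
\]
Thus $|\log\Lambda_i|\le\nu^2\Delta^2$ and $\log\Lambda_i\le\nu$, so that $\Lambda_i-1-\log\Lambda_i\le\nu^4\Delta^4e^\nu$.

A history drawn from $\mathbb P_0$ is independent of $V$. After averaging over $V$, the variable $\nu$ is therefore binomial with parameters $T$ and $\pi$. It takes a value $a\ge2$ with probability at most $(T\pi)^a/a!\le(T\pi)^2/a!$. It follows that
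\[
\E\,\mathrm{KL}(\mathbb P_0,\mathbb P_V)\le M\Delta^4\frac{T^4}{N^2}\sum_{a\ge2}\frac{a^4e^a}{a!}.
\]
Take $\Delta=\min\{1/2,\,c_1\sqrt N/(TM^{1/4})\}$, with $c_1$ small enough that $\E\,\mathrm{TV}(\mathbb P_0,\mathbb P_V)\le1/16$. The expected fraction of recommendations in $V$ is $\pi\le1/8$ under $\mathbb P_0$, so it is at most $3/16$ under the prior. A user with $\sigma_i=1$ has regret $\frac\Delta2(\min\{T,|V|\}-|\Phi_i\cap V|)$, and the other users have nonnegative regret. By \eqref{eq:V},
\[
\E R_T\ge\frac\Delta2\Big(\frac T4-\frac{3T}{16}\Big)\ge c\min\{T,\sqrt N/M^{1/4}\}.
\]
The largest of the three bounds is at least $c\min\{T,\psi\}$. \qed

\section{Proofs of auxiliary Lemmas}\label{app:aux}

\subsection{Proof of Lemma \ref{lem:noise}}

An $M\times n$ matrix with independent centred entries in $[-1,1]$ has operator norm at most $c(\sqrt M+\sqrt n+x)$ with probability at least $1-2e^{-x^2}$ \cite[Theorem 4.4.5]{V}. So \eqref{eq:n1} fails for a given $J$ with probability at most $2e^{-cLM}$. There are at most $(N+1)^M$ such sets.

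A simple matrix has zero diagonal, so $\E\,\xi_i^\top A\xi_i=0$. The Hanson--Wright inequality \cite[Theorem 6.2.1]{V} gives
\[
\mathbb P(|\xi_i^\top A\xi_i|>x)\le2\exp\big(-c\min\{x^2/\|A\|_F^2,\ x/\|A\|_\op\}\big).
\]
Hence $\E\exp(c|\xi_i^\top A\xi_i|/\|A\|_F)\le2$. The rows are independent, so \eqref{eq:n2} fails for a given $A$ with probability at most $2^Me^{-cLM}$. A simple matrix is determined by listing the items of its rectangles in order, each with its side and sign. There are thus at most $(4N+1)^M$ of them, and a union bound concludes the proof. \qed

\subsection{Proof of Lemma \ref{lem:search}}

\paragraph{Number of queries.} The start and each of the at most $\log_2w\le L-1$ doubling steps use at most two batches. We bound their sizes with \eqref{eq:p2}.
\begin{itemize}[leftmargin=*,nosep]
\item If $m_0>1$, then $m_0<2\kappa^{15}/(M\lambda^2)$, so the initial set has expected size at most $2\kappa^{18}N/(M\tau\lambda)\le2t/\kappa^7$.
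\item If $m_0=1$, a block has expected size at most $2\kappa^3N/(\tau\sqrt M)$. It is likely that each block has at most $6t/\kappa^{22}$ items and that each user joins at most $6\kappa^{15}$ blocks. The initial set has at most $2w$ items.
\item In the first batch of a doubling step, a user is queried on each item of $U\setminus W$ independently with probability $\rho_mq_m=\kappa^{18}/(M\tau\lambda)$. The expected number of her queries is at most $t/\kappa^7$. The step adds at most $(2C+1)w$ items to $W$, and $w\le t/\kappa^{16}$.
\end{itemize}
The bounds on the batches and on the output follow.

\medskip
For the last assertion we need two lemmas. Call a rectangle $J\times J'\subseteq U\times U$ \emph{spurious} if $|\ip{z_J}{z_{J'}}|>\delta$. Such rectangles can exist because $G$ depends on the noise, but they are rare.

\begin{lem}\label{lem:spurious}
Let $m_0\le m\le m'\le w$. Any family of pairwise disjoint spurious $m\times m'$ rectangles has total area at most $\alpha=\kappa^{11}/\lambda^2$.
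\end{lem}
\begin{proof}
Otherwise, take a minimal subfamily of total area $a>\alpha$. It has at most $\alpha/(mm')+1$ members, so its total length is at most $2\alpha/m+2w\le M$. Let $A$ be the sum of their indicators, each with the sign of $\ip{z_J}{z_{J'}}$. This matrix is simple, and $\|A\|_F=\sqrt a$. Let $J_0$ be the set of items involved. By \eqref{eq:n1}, $\|\Pi\Xi_{G,J_0}\|_F^2\le CLM$. Together with \eqref{eq:n2}, this gives
\[
\delta a\le\sum_{j,j'}A_{jj'}\ip{z_j}{z_{j'}}
=\frac1M\sum_{i\in G}\xi_i^\top A\xi_i-\frac1M\sum_{j,j'}A_{jj'}\ip{\Pi\Xi_{G,j}}{\Pi\Xi_{G,j'}}
\le(L+CL)\sqrt a .
\]
Hence $a\le4\kappa^2/\delta^2\le\alpha$, a contradiction.
\end{proof}

Call distinct items $j,j'$ \emph{neighbours} if $|\ip{x_j}{x_{j'}}|\ge\lambda/\kappa$.

\begin{lem}\label{lem:core}
Let $F$ be a set of at least $4C$ items with $\|x_j\|^2\ge\lambda$. There is a nonempty $F'\subseteq F$ in which every item has at least $|F|/(8C)$ neighbours belonging to $F'$.
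\end{lem}
\begin{proof}
Put $f=|F|$. The Gram matrix of the vectors $x_j/\|x_j\|$ has trace $f$ and rank at most $C$, so its squared entries sum to at least $f^2/C$. Each is at most $1$. Hence at least $f^2/(2C)-f\ge f^2/(4C)$ off-diagonal entries have square at least $1/(2C)$. This gives at least $f^2/(8C)$ unordered pairs of neighbours. Delete, one at a time, any item with fewer than $f/(8C)$ remaining neighbours. Fewer than $f^2/(8C)$ pairs are destroyed, so some items remain.
\end{proof}

\paragraph{The target items.} Assume that $\lambda$ is heavy. For each $m=m_0,2m_0,\dots,w$, choose a maximal family of spurious $m\times w$ rectangles whose first sides are pairwise disjoint. Discard the items in these first sides. By Lemma~\ref{lem:spurious}, at most $L\alpha/w\le S/2$ items are discarded. Let $H$ be the set of remaining items with $\lambda\le\|x_j\|^2<2\lambda$, so that $|H|\ge S/2$. For each of these $m$, every $m$-element set $J\subseteq H$ has two properties:
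\begin{enumerate}[label=(\alph*),nosep]
\item no rectangle $J\times J'$ with $|J'|=w$ is spurious;
\item fewer than $2w$ items $j\in U\setminus J$ satisfy $|\ip{z_J}{z_j}|>\delta$.
\end{enumerate}
Property (a) follows from maximality. If (b) failed, $w$ of these inner products would have the same sign, contradicting (a).

Apply Lemma~\ref{lem:core} to $H$, and call the resulting set $H^*$. Each $j\in H^*$ has a set $\mathcal N_j\subseteq H^*$ of at least $S/(32C)\ge S/\kappa$ neighbours $j'$ for which $\ip{x_j}{x_{j'}}$ has a common sign. Say that $W$ is \emph{$m$-rich} if $|W\cap\mathcal N_j|\ge m$ for every $j\in H^*$.

We show that the start is likely to produce a set that is revealing or $m_0$-rich. We then show that a doubling step is likely to turn an $m$-rich set into one that is revealing or $2m$-rich. This suffices: a revealing set stays revealing as it grows, and a $w$-rich set is revealing because $w\le M$ and $w\lambda\ge\kappa^3$.

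\paragraph{The start.} If $m_0>1$, each $|W\cap\mathcal N_j|$ has mean at least $\kappa^2m_0$, so $W$ is likely to be $m_0$-rich.

Now let $m_0=1$, so that $n\ge\kappa^{15}$. By Bernstein's inequality, it is likely that all estimated sums have error at most $\sqrt{2ML/q_1}+L/q_1\le M\delta/3$. The map $(a,b)\mapsto ab/|G|$ is $1$-Lipschitz in each variable on $[0,|G|]^2$. Thus every tested inner product is estimated within $\delta$.

Fix $j\in H^*$, and apply Lemma~\ref{lem:core} to $\mathcal N_j$ to get a set $F'$. By (b), each item of $F'$ has at least $S/(8C\kappa)-2w\ge S/\kappa^2$ neighbours in $F'$ with which it forms a non-spurious pair. A block contains such a pair if its first sample contains an item of $F'$ and its second sample contains one of these neighbours of that item. This has probability at least
\[
\big(1-e^{-\rho S/\kappa^2}\big)^2\ge\kappa^2/(4n).
\]
Such a pair is flagged, because $\lambda/\kappa-2\delta\ge\lambda/(2\kappa)$. There are $n$ independent blocks, so it is likely that every $\mathcal N_j$ contains a flagged pair. If fewer than $w$ pairs are selected, then $W$ meets every flagged pair and is $1$-rich.

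Suppose instead that $w$ pairs are selected. By Lemma~\ref{lem:spurious}, there are at most $\alpha$ spurious pairs. A given pair lies in a common block with probability at most $4n\rho^2=4\kappa^6/S^2$, and these events are independent for disjoint pairs. The probability that $L$ disjoint spurious pairs are tested is therefore at most
\[
(4\alpha\kappa^6/S^2)^L=(4\kappa^{17}/\tau^2)^L\le e^{-L}.
\]
So it is likely that at least $w/2$ selected pairs are not spurious. Each of these satisfies
\[
\|x_j\|^2+\|x_{j'}\|^2\ge2|\ip{x_j}{x_{j'}}|\ge\lambda/\kappa-4\delta\ge\lambda/(2\kappa).
\]
The squared norms over $W$ sum to at least $\kappa^8/4$, and $|W|=2w\le M$. Thus $W$ is revealing.

\paragraph{A doubling step.} Suppose that $W$ is $m$-rich and not revealing.

\emph{The estimates are accurate.} For an $m$-element set $J\subseteq W$, we have $\|x_J\|^2\le\kappa^3/m$. By \eqref{eq:n1}, we also have $\|z_J\|^2\le L/m$. The coordinates of $y_J$ sum to zero, so $\widehat\Gamma(J,J')$ has mean $\ip{y_J}{y_{J'}}$ given $Z$. Its summands are independent, lie within $1/(q_mMm)$ of their means, and have total variance at most $\|y_J\|^2/(q_mMm)\le2\kappa^3/(q_mMm^2)$. Apply Bernstein's inequality with $x=mL$ and a union bound over at most $N^{2m}$ pairs of sets. It is likely that, for all $J$ and $J'$,
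\begin{equation}\label{eq:gamma}
|\widehat\Gamma(J,J')-\ip{y_J}{y_{J'}}|\le\sqrt{\frac{4\kappa^3L}{q_mMm}}+\frac L{q_mM}\le\frac{2\lambda}{\kappa^{11/2}}+\frac\lambda{\kappa^5}\le\delta .
\end{equation}

\emph{The fit in step 3 exists.} Independently of $Z$, choose a maximal family of spurious $m\times m$ rectangles whose second sides are pairwise disjoint. Let $D^*$ be the union of these second sides. By Lemma~\ref{lem:spurious}, $|D^*|\le\alpha/m$. Thus $|D^*\cap Z|$ has mean at most $\kappa^{14}/(\tau\lambda)$ and is likely to be at most $w$. No $m\times m$ rectangle whose second side avoids $D^*$ is spurious. By \eqref{eq:gamma}, the choice $D=D^*\cap Z$, $u_J=x_J$, $v_{J'}=x_{J'}$ is valid, once the range of $\Pi$ is embedded isometrically in $\mathbb R^C$. From here on, $D$, $u$ and $v$ denote whichever valid choice the agent makes.

\emph{Enough targets are sampled.} Before $Z$ is drawn, let $J_1,\dots,J_r$, with $r\le C$, index a spanner of $\{x_J:J\subseteq W\cap H^*,\,|J|=m\}$. Since $W$ is $m$-rich, each $j\in H^*$ has $|\ip{x_J}{x_j}|\ge\lambda/\kappa$ for some such $J$. Hence
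\begin{equation}\label{eq:basis}
\max_{a\le r}|\ip{x_{J_a}}{x_j}|\ge\frac\lambda{C\kappa}\qquad\text{for every }j\in H^*.
\end{equation}
Let $O$ be the set of $j\in U\setminus W$ with $|\ip{z_{J_a}}{z_j}|>\delta$ for some $a$. By (b), $|O|\le2Cw\le S/(2\kappa)$. For each $j\in H^*$, the set $W\cup Z$ contains on average at least $\rho_mS/(2\kappa)=\kappa^2m/2$ items of $\mathcal N_j\setminus O$. It is likely to contain at least $(2C+2)m$ of them.

\emph{The new set is rich or revealing.} If the final set $Z'$ contains fewer than $2Cm$ items of $H^*\setminus O$, the new $W$ is $2m$-rich. Otherwise, $m$ of these items satisfy \eqref{eq:basis} with the same index $a$ and the same sign. Call their set $J^*$. The definition of $O$, the bound \eqref{eq:gamma} and the fit give
\[
|\ip{u_{J_a}}{v_{J^*}}|\ge\frac\lambda{C\kappa}-4\delta\ge\frac\lambda{2C\kappa}.
\]
The set $J^*$ stayed in $Z'$ throughout step 4. So all $2w/m$ repetitions took place, and $v_{J^*}$ was a combination of each spanner with coefficients in $[-1,1]$. Each repetition therefore removed a set $J'$ with
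\[
|\ip{u_{J_a}}{v_{J'}}|\ge\frac\lambda{2C^2\kappa}\ge\frac{6\lambda}{\kappa^3}.
\]
Sets from different repetitions are disjoint. Choose $w/m$ of them for which this inner product has the same sign, and let $J''$ be their union, of size $w$. Averaging over these sets gives $|\ip{y_{J_a}}{y_{J''}}|\ge6\lambda/\kappa^3-3\delta$. By (a), $|\ip{x_{J_a}}{x_{J''}}|\ge6\lambda/\kappa^3-4\delta\ge2\lambda/\kappa^3$. Since $\|x_{J_a}\|^2\le2\lambda$, we conclude that
\[
\sum_{j\in J''}\|x_j\|^2\ge w\|x_{J''}\|^2\ge\frac{2w\lambda}{\kappa^6}\ge\kappa^3 .
\]
The new $W$ contains $J''$, so it is revealing. \qed

\subsection{Proof of Lemma \ref{lem:progress}}

Suppose that a call on a part $G$ outputs a revealing set, and let $J$ be a subset as in the definition. Let $n_a$ be the number of users of type $a$ in $G$. Let $d_{ab}$ be the Euclidean distance between the rows of types $a$ and $b$ restricted to $J$.

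Write $x_j=x_j^0+\zeta_j$, where $x_j^0$ is the centred version of $M^{-1/2}P_{G,j}$. The vector $\zeta_j$ is the image of $M^{-1/2}\Xi_{G,j}$ under an orthogonal projection of rank at most $C$. By \eqref{eq:n1}, $\sum_{j\in J}\|\zeta_j\|^2\le CL\le\kappa$. Therefore
\[
\frac{\kappa^3}4\le\frac{\kappa^3}2-\kappa\le\sum_{j\in J}\|x_j^0\|^2=\frac1M\sum_{a<b}\frac{n_an_b}{|G|}d_{ab}^2 .
\]
So some pair of types, with $h=\min\{n_a,n_b\}\ge1$, satisfies $hd_{ab}^2\ge M\kappa^3/(2C^2)\ge32LM$. Charge the iteration to this pair.

In every later iteration, $J\subseteq\mathcal W$ and hence $\|(P-\bar P)_{G_0,J}\|_\op\le2\sqrt{LM}$. Suppose that a part of such an iteration contains a set $I$ of $h'$ users of type $a$ and a set $I'$ of $h'$ users of type $b$. The unit vector $(\mathbf 1_I-\mathbf 1_{I'})/\sqrt{2h'}$ is orthogonal to the columns of $\bar P$. It follows that $\sqrt{h'/2}\,d_{ab}\le2\sqrt{LM}$, so $h'\le h/4$.

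Each pair of types is thus charged at most $1+\log_4M\le L$ times. The number of charged iterations is at most $C^2L/2<\kappa^2/2$. \qed

\subsection{Proof of Lemma \ref{lem:homog}}

Split $G$ into at most $C$ classes according to type. The classes with fewer than $Mt/T$ users contribute at most $CMt$ in total. Let $I$ be any other class, and let $P(I,j)$ be its common mean for item $j$. Note that $|I|\epsilon^2\ge M\tau/T$. We control the three differences
\[
\widehat\mu_j-Y(G,j),\qquad Y(G,j)-Y(I,j),\qquad Y(I,j)-P(I,j).
\]

Since $q_0|G|\ge\kappa^2/\epsilon^2$, Bernstein's inequality shows that the first is likely to be at most $\epsilon/3$ in absolute value for all $j$.

If the second exceeds $\epsilon/3$ in absolute value, then $I$ contributes more than $|I|\epsilon^2/(9M)\ge\tau/(9T)$ to $\|x_j\|^2$. So $\|x_j\|^2\in[\lambda,2\lambda)$ for some level $\lambda$. By homogeneity, the squared norms of all such items sum to at most $2L\tau$. Over all these classes together, at most $18LM\tau/\epsilon^2=18LMt$ entries are affected.

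For the third, \eqref{eq:n1} gives $|I|\sum_{j\in J}(Y(I,j)-P(I,j))^2\le LM$ whenever $|J|\le M$. By \eqref{eq:p1}, $|I|\epsilon^2>9L$, so fewer than $M$ items have a deviation above $\epsilon/3$. Taking $J$ to be the set of these items, we find that they number at most $9LM/(|I|\epsilon^2)$. They account for at most $9LM/\epsilon^2\le Mt$ entries per class.

The total is at most $(2C+18L)Mt\le20\kappa Mt$. \qed

\end{document}
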